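\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{bm,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\bp}{{\bm\partial}}
\newcommand{\cJ}{{\bm{\mathcal J}}}
\newcommand{\cP}{{\bm{\mathcal P}}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\dL}{\delta_{\rm L}}
\newcommand{\PL}{P_{\rm L}}
\begin{document}

\title{Effective Field Theory of Large Scale Structure in Degenerate Higher-Order
Scalar-Tensor theories: one-loop renormalization of all matter correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In degenerate higher-order scalar-tensor theories, the one-loop matter power spectrum diverges logarithmically. Hirano and Fujita renormalized it by adding linear terms to the modified Poisson equation. We renormalize the one-loop $N$-point function for every $N$. The new counterterms are built from the velocity of matter relative to the scalar field. By solving for the short modes to all orders in a uniform relative velocity, we obtain the leading divergence of every even correlator in closed form. For a linear spectrum falling as $k^{-3}$ and even $N\geq4$, it generically grows with the cutoff as $\Lambda^{N-2}$, so that the trispectrum diverges quadratically. We also compute the complete logarithmic divergence of the bispectrum. The counterterms of the power spectrum do not suffice in either case.
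\end{abstract}
\maketitle

\section{Introduction}

Cosmic acceleration may signal that general relativity (GR) is modified at long distances, and galaxy surveys can test this possibility. A common framework for such tests is the Degenerate Higher-Order Scalar-Tensor (DHOST) theory~\cite{DHOST}, which contains the Horndeski theory~\cite{Horndeski} and propagates a single scalar mode in addition to the graviton.

Large scale structure (LSS) distinguishes the DHOST theory from the Horndeski theory at the non-linear level. The scalar field defines a second velocity field, and its difference from the matter velocity violates the consistency relations of LSS~\cite{CLV2,Lewandowski}. The resulting change of the tree-level bispectrum~\cite{HKTY,CLV2} has been searched for in galaxy data~\cite{Sugiyama}. Loop corrections are more problematic. In standard perturbation theory (SPT), the one-loop power spectrum has a logarithmic ultraviolet (UV) divergence even for a realistic linear spectrum~\cite{HKYY}.

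The effective field theory of large scale structure (EFTofLSS)~\cite{EFT} removes such UV sensitivity with counterterms. In GR it has been developed for the bispectrum~\cite{Bisp}, the trispectrum~\cite{Trisp,IP} and general orders~\cite{AMP}, and it has been applied to the power spectrum in the Horndeski theory~\cite{Cusin,Verhoeve}. For the DHOST theory, Hirano and Fujita~\cite{HF} cancelled the divergence of the one-loop power spectrum with new linear terms in the Poisson equation. To our knowledge, no higher correlator has been renormalized in this theory.

In this paper, we renormalize all one-loop matter correlators in the DHOST theory. We first construct counterterms that work for every $N$-point function and bound its degree of divergence. We then compute the leading divergence for every even $N$ and show that the bound is attained. Finally, we compute the divergence of the bispectrum and give its renormalized form. The key quantity is the correlation between the short-scale density and the short-scale velocity of the scalar field. It responds to the long-wavelength relative velocity, and each power of that velocity brings one more power of the loop momentum.

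Several of our tools are borrowed. The locality argument adapts that of Ref.~\cite{AMP}. A counterterm linear in a relative velocity is known for baryons and dark matter~\cite{TwoFluid}, and the use of a uniformly streaming background comes from the same system~\cite{TH}. The role of the relative velocity in the infrared behavior and the bias expansion of the DHOST theory was found in Refs.~\cite{CLV2,Lewandowski}, where it was treated perturbatively.

The plan is the following. Sec.~\ref{sec:review} collects the basic equations and recalls the result for the power spectrum. Sec.~\ref{sec:EFT} constructs the counterterms and evaluates the divergences. We conclude in Sec.~\ref{sec:conclusion}, and give the longer calculations in three appendices.

\section{Review of SPT and EFTofLSS in the DHOST theory}\label{sec:review}

\subsection{Basic equations}

We use the setting of Refs.~\cite{HKYY,HF}: the quadratic DHOST theory of class Ia in the quasi-static approximation, with minimally coupled irrotational dust and Gaussian initial conditions. The scalar fluctuation is described by the time shift $\pi$. We define $d\tau=dt/a^2$, denote $\partial/\partial\tau$ by a prime, and introduce the velocities
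\begin{equation}
{\bm v}=\frac{d{\bm x}}{d\tau},\qquad {\bm u}=-\bp\pi,\qquad {\bm w}={\bm v}-{\bm u}
\end{equation}
of matter, of the scalar field, and of their relative motion.

As shown in App.~\ref{app:eqs}, the full non-linear equations can be written as
\begin{align}
&\delta'+\bp\cdot[(1+\delta){\bm v}]=0,\label{eq:cont}\\
&({\bm v}-\beta{\bm u})'+\bp\left(\tfrac12v^2-\tfrac12\beta u^2+\varphi_1\right)=0,\label{eq:Euler}\\
&A_{IJ}\partial^2\varphi_J+\cN_I=\bigl(\delta,\ 0,\ \beta\,\bp\cdot({\bm v}+\delta\,{\bm w})\bigr)_I .\label{eq:field}
\end{align}
Here $\varphi_1,\varphi_2$ are redefined metric potentials and $\varphi_3=\pi$. The non-linear terms are of the Galileon type,
\begin{equation}
\cN_I=\epsilon_{ikm}\epsilon_{jln}\left(\tfrac12B_{IJK}\,\partial_i\partial_j\varphi_J\,\partial_k\partial_l\varphi_K\,\delta_{mn}
+\tilde B_I\,\partial_i\partial_j\pi\,\partial_k\partial_l\pi\,\partial_m\partial_n\pi\right).
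\end{equation}
The coefficients $A_{IJ}$ and $B_{IJK}$ are totally symmetric, $\tilde B_1=\tilde B_2=0$, and all of them depend only on time. Our results hold for arbitrary values of these coefficients. The structure absent in the Horndeski theory is controlled by one combination of the usual dark-energy parameters,
\begin{equation}
\beta=\frac{\alpha_{\rm H}+\beta_1(1+\alpha_{\rm T})}{1+\alpha_{\rm H}+\beta_1(1+\alpha_{\rm T})}.\label{eq:beta}
\end{equation}

The upper $2\times2$ block of $A_{IJ}$ is invertible. We can therefore define $\ell_I$, $g_I$, $A$ and $c$ by $\ell_3=1$, $g_3=0$, $\ell_IA_{IJ}=(0,0,A)_J$ and $g_IA_{IJ}=(1,0,-c)_J$. With $g\equiv g_1$, Eq.~\eqref{eq:field} gives
\begin{align}
A\,\partial^2\pi&=c\,\delta+\beta\,\bp\cdot({\bm v}+\delta\,{\bm w})-\ell_I\cN_I,\label{eq:pi}\\
\partial^2\varphi_1&=g\,\delta+c\,\partial^2\pi-g_I\cN_I .\label{eq:phi}
\end{align}
At linear order, $\partial^2\varphi_I=\ell_I\partial^2\pi+g_I\delta$. We abbreviate
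\begin{equation}
\nu=\beta/A,\qquad m=\beta^2/A,\qquad Z=1+m .
\end{equation}
In the notation of Ref.~\cite{HKYY}, $m=-\mu_\Phi$. Taking the divergence of Eq.~\eqref{eq:Euler} and using Eqs.~\eqref{eq:cont}, \eqref{eq:pi} and \eqref{eq:phi}, we find
\begin{equation}
\cD\delta=-[\bp\cdot(\delta\,{\bm v})]'+\tfrac12\partial^2(v^2-\beta u^2)-g_I\cN_I
-{\cal M}\bigl[\beta\,\bp\cdot(\delta\,{\bm u})+\ell_I\cN_I\bigr],\label{eq:master}
\end{equation}
where
\begin{equation}
\cD f=(Zf')'-\left[g+c^2/A+(\nu c)'\right]f,\qquad {\cal M}[f]=(\nu f)'+cf/A .
\end{equation}

Let $D>0$ be the growing solution of $\cD D=0$, let $\dL$ be the initial density field, and set ${\bm e}=\bp\partial^{-2}\dL$. The linear solution is
\begin{equation}
\delta=D\dL,\quad {\bm v}=-D'{\bm e},\quad {\bm u}=-y{\bm e},\quad {\bm w}=-W{\bm e},\qquad
y=\frac{cD-\beta D'}{A},\quad W=D'-y .
\end{equation}
We assume $A\neq0$ and $Z>0$. As usual in the SPT, the solution approaches the linear growing mode at early times, and the time integrals are assumed to converge there.

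We write the $n$-th order kernel as $D^nF_n$. The second-order solution is~\cite{CLV2,HKYY}
\begin{equation}
\delta^{(2)}=D^2\left(\kappa X_\alpha-\tfrac27\lambda X_\gamma\right),\qquad
X_\alpha=\bp\cdot(\dL{\bm e}),\qquad X_\gamma=\dL^2-(\partial_ie_j)^2 .\label{eq:second}
\end{equation}
The kernels of $X_\alpha$ and $X_\gamma$ are $\alpha_s=1+\tfrac12{\bm p}_1\cdot{\bm p}_2(p_1^{-2}+p_2^{-2})$ and $\gamma=1-(\hat{\bm p}_1\cdot\hat{\bm p}_2)^2$.

\subsection{Counterterms for the power spectrum}

We measure UV sensitivity by the moments of the linear power spectrum over the short modes,
\begin{equation}
\sigma_j^2=\int_{\bm k}k^{2j}\PL(k),\qquad \int_{\bm k}\equiv\int^\Lambda\frac{d^3k}{(2\pi)^3}.
\end{equation}
The cutoff is smooth, and we assume $|d^n\PL/dk^n|\lesssim \PL/k^n$ at large $k$. For the standard tail $\PL\propto k^{-3}$, the moment $\sigma_{-1}^2$ converges, $\sigma_0^2\propto\ln\Lambda$, and $\sigma_j^2\propto\Lambda^{2j}$ for $j\geq1$.

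The one-loop power spectrum contains $2P_{13}$, whose UV limit is~\cite{HKYY,HF}
\begin{equation}
P_{13}(p)\approx2\pi^2\left(Q_{13}\,\sigma_0^2+\tilde Q_{13}\,\sigma_{-1}^2p^2\right)\PL(p),\label{eq:P13}
\end{equation}
with $Q_{13}=0$ in the Horndeski theory. Ref.~\cite{HF} adds terms proportional to $c_2\partial^2\Phi$ and $c_3\partial^4\Phi$ to the Poisson equation. They contribute $(C_2+C_3p^2)\PL$ to $P_{13}$ and absorb Eq.~\eqref{eq:P13}. For the standard tail, $c_2$ thus diverges logarithmically and $c_3$ is finite.

\section{EFTofLSS for $N$-point functions}\label{sec:EFT}

\subsection{Short modes in a long-mode background}

A connected one-loop $N$-point diagram has $N$ kernels joined by $N$ lines $\PL$. It contains exactly one cycle, which passes through $r\geq1$ kernels. Every line outside the cycle carries a sum of external momenta. When the loop momentum is large, each kernel therefore has either no short leg or exactly two.

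Accordingly, we split $\dL$ into long and short parts and expand each field as $X+X_s+X_{ss}$, to second order in the short part. The first term is the full non-linear solution generated by the long modes. With ${\bm\Pi}_s={\bm v}_s-\beta{\bm u}_s$, the first-order terms obey
\begin{align}
&\delta_s'+\bp\cdot[(1+\delta){\bm v}_s+\delta_s{\bm v}]=0,\label{eq:s1}\\
&{\bm\Pi}_s'+\bp\left({\bm v}\cdot{\bm\Pi}_s+\beta\,{\bm w}\cdot{\bm u}_s+\varphi_{1s}\right)=0,\label{eq:s2}\\
&\partial_i\bigl(K^{ij}_{IJ}\partial_j\varphi_{Js}\bigr)=\bigl(\delta_s,\ 0,\ \beta\,\bp\cdot({\bm v}_s+\delta\,{\bm w}_s+\delta_s{\bm w})\bigr)_I,\label{eq:s3}
\end{align}
where $K^{ij}_{IJ}$ equals $A_{IJ}\delta_{ij}$ plus terms linear and quadratic in $\partial_k\partial_l\varphi_K$.

The fields $X_{ss}$ obey the same three equations, with the respective sources
\begin{equation}
-\bp\cdot(\cP+\beta\cJ),\qquad -\bp{\cal E},\qquad
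-\partial_i\partial_j{\cal S}^{ij}_I+\bigl(0,\ 0,\ \beta\,\bp\cdot[\cP-(1-\beta)\cJ]\bigr)_I\label{eq:sources}
\end{equation}
added to the right-hand sides. These contain four bilinears,
\begin{align}
&\cJ=\delta_s{\bm u}_s,\qquad \cP=\delta_s{\bm\Pi}_s,\qquad {\cal E}=\tfrac12(v_s^2-\beta u_s^2),\notag\\
&{\cal S}^{ij}_I=-\epsilon_{ikm}\epsilon_{jln}\left(\tfrac12B_{IJK}\partial_k\varphi_{Js}\partial_l\varphi_{Ks}\,\delta_{mn}
+3\tilde B_I\,\partial_k\pi_s\partial_l\pi_s\,\partial_m\partial_n\pi\right).\label{eq:bilinears}
\end{align}
The whole one-loop UV behavior is thus contained in the statistics of these bilinears at fixed long modes. Their means give the diagrams with $r=1$, and their $r$-th cumulants give those with $r\geq2$.

\subsection{New counterterms}\label{sec:ct}

We now show that these statistics are local in space. Fix a point $({\bm x},\tau)$. Let ${\bm x}_{\rm fl}$ be the trajectory of the long-mode velocity ${\bm v}$ through it, and let ${\bm q}$ be the initial position of this trajectory. We measure positions ${\bm z}$ from ${\bm x}_{\rm fl}$. Since ${\bm\Pi}_s$ is a gradient, Eqs.~\eqref{eq:s1}--\eqref{eq:s3} keep their form in these coordinates, with ${\bm v}$ replaced by ${\bm v}-{\bm v}({\bm x}_{\rm fl})$. This difference vanishes at ${\bm z}=0$, whereas ${\bm w}$ is unchanged.

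Start from the wave $e^{i{\bm k}\cdot({\bm q}+{\bm z})}$ and solve the equations by iteration in the long fields. Each step involves multiplication by long fields, a time integral with a $k$-independent kernel, and the operators $\partial_i$ and $\partial^{-2}$. The last operator acts only at ${\bm k}$ plus a sum of long momenta. The result is therefore analytic in the long momenta, and each further order of its Taylor series costs a factor $1/k$. At ${\bm z}=0$ we obtain
\begin{equation}
X_s({\bm x},\tau)=\int_{\bm k}\dL({\bm k})\,e^{i{\bm k}\cdot{\bm q}}\sum_O\int d\tau_1\cdots d\tau_n\,X_O({\bm k};\tau,\tau_1,\dots,\tau_n)\,O .\label{eq:local}
\end{equation}
Each operator $O$ is a product of $n\geq0$ factors chosen from
\begin{equation}
\delta,\qquad \partial_iv_j,\qquad \partial_i\partial_j\varphi_I,\qquad w_i\label{eq:blocks}
\end{equation}
and their spatial derivatives, evaluated on the trajectory at the times $\tau_1,\dots,\tau_n$.

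The equations contain no length scale. We assign length dimension 0 to $\tau$ and $\delta$, 1 to ${\bm x}$ and the velocities, and 2 to $\varphi_I$. An operator with $n_w$ factors of ${\bm w}$, and with $n_\partial$ derivatives acting on the factors~\eqref{eq:blocks}, has dimension
\begin{equation}
d_O=n_w-n_\partial\leq n .
\end{equation}
The coefficient $X_O$ is homogeneous in ${\bm k}$ of degree $d_O-d_X$. The mean of any bilinear $\cB$ in Eq.~\eqref{eq:bilinears} is then
\begin{equation}
\langle\cB\rangle=\sum_O\sigma^2_{(d_O-d_\cB)/2}\int d\tau_1\cdots d\tau_n\,{\cal K}_{\cB O}(\tau,\tau_1,\dots,\tau_n)\,O,\label{eq:mean}
\end{equation}
where $d_\cB=1$ for $\cJ,\cP$ and $d_\cB=2$ for ${\cal E},{\cal S}$. The ${\cal K}_{\cB O}$ are isotropic tensors that do not depend on $\PL$ or $\Lambda$. Terms with odd $d_O-d_\cB$ are odd in ${\bm k}$ and drop out.

In the $r$-th cumulant, Eq.~\eqref{eq:local} produces the factor $\prod_{a=1}^r\PL(k_a)e^{i({\bm k}_a-{\bm k}_{a-1})\cdot{\bm q}_a}$, with ${\bm k}_0={\bm k}_r$. The differences ${\bm k}_a-{\bm k}_1$ are long momenta, and we expand in them as well. Each term is a product of operators $O_1\cdots O_r$ and a derivative of $\prod_{a>1}\delta_{\rm D}({\bm q}_a-{\bm q}_1)$. Its coefficient is bounded by a constant times
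\begin{equation}
\int_{\bm k}k^{d}\PL^r(k),\qquad d\leq\sum_{a=1}^r(d_{O_a}-d_{\cB_a}).\label{eq:noise}
\end{equation}

We define the EFT by adding the sources~\eqref{eq:sources} to Eqs.~\eqref{eq:cont}--\eqref{eq:field}, with $\cJ,\cP,{\cal E},{\cal S}$ now regarded as counterterms. Their means and cumulants have the local forms just found, with free coefficients of one-loop order. We split each coefficient as $C^{\rm ren}+C^{\rm ctr}(\Lambda)$ and choose $C^{\rm ctr}$ to be minus the corresponding short-mode integral.

To first order, the change of the solution caused by the counterterms obeys the same linear equations as $X_{ss}$. Only the sum of each counterterm and its short-mode integral therefore enters a one-loop diagram, and the subtracted terms cancel. The remainder converges after finitely many Taylor orders have been subtracted. Since the choice of $C^{\rm ctr}$ does not refer to $N$, \textit{these counterterms renormalize all one-loop $N$-point functions simultaneously}, at equal or unequal times.

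The same counting bounds the divergences. At most $N-r$ long legs attach to the cycle. For $r=1$ this gives $d_O-d_\cB\leq N-2$, so that the moments $\sigma_j^2$ in the $N$-point function satisfy
\begin{equation}
j\leq\lfloor N/2\rfloor-1 .\label{eq:bound}
\end{equation}
For $r\geq2$ it gives $d\leq N-2r$. With the standard tail, Eq.~\eqref{eq:noise} converges if $N<5r-3$. No divergent stochastic counterterm is thus needed for $N\leq6$.

If $\beta=0$, the relative velocity disappears from Eqs.~\eqref{eq:s1}--\eqref{eq:s3}. Then $d_O\leq0$ and $j\leq-1$ for every $N$, as in GR. For the standard tail, all one-loop divergences of the DHOST theory therefore come from operators containing ${\bm w}$.

\subsection{Short modes in a uniform relative flow}\label{sec:uniform}

The most divergent operators contain only undifferentiated factors of ${\bm w}$. To find their coefficients, we keep a uniform ${\bm w}(\tau)$ in Eqs.~\eqref{eq:s1}--\eqref{eq:s3} and set the other long fields to zero. For a plane wave of unit initial amplitude, define $\Omega={\bm k}\cdot{\bm w}$, $y_s=\partial^2\pi_s$ and $\varpi=-\bp\cdot{\bm\Pi}_s$. The equations become
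\begin{equation}
\varpi=\delta_s'-\beta y_s,\qquad
\varpi'=g\delta_s+(c-i\beta\Omega)y_s,\qquad
Ay_s=(c+i\beta\Omega)\delta_s-\beta\delta_s' .\label{eq:wave}
\end{equation}
They imply
\begin{equation}
[{\rm Im}(\delta_s^*\varpi)]'={\rm Im}\left\{[(c+i\beta\Omega)\delta_s-\beta\delta_s']^*y_s\right\}={\rm Im}(A|y_s|^2)=0 .
\end{equation}
This is the conservation of the wave pseudomomentum $\cP$, familiar from fluid mechanics~\cite{AM}. The conserved quantity vanishes for the growing mode.

Write $\delta_s=Re^{i\vartheta}$ with real $R$ and $\vartheta$. Since ${\rm Im}(\delta_s^*\varpi)=(Z\vartheta'-m\Omega)R^2$, we obtain
\begin{equation}
\vartheta'=\frac{m\Omega}{Z},\qquad
y_s=\left(\frac{cR-\beta R'}{A}+i\frac{\nu\Omega R}{Z}\right)e^{i\vartheta},\qquad
\varpi=(ZR'-\nu cR)e^{i\vartheta}.\label{eq:amp}
\end{equation}
The second equation in \eqref{eq:wave} then reduces to
\begin{equation}
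\cD R=\frac{m}{Z}({\bm k}\cdot{\bm w})^2R,\label{eq:R}
\end{equation}
with $R\to D$ at early times. Using ${\bm u}_s=i{\bm k}y_s/k^2$, we find to all orders in ${\bm w}$
\begin{equation}
\langle\cP\rangle=0,\qquad
\langle\cJ\rangle=-\frac{\nu}{Z}\int_{\bm k}\PL(k)\,R^2\,\hat{\bm k}\,(\hat{\bm k}\cdot{\bm w}).\label{eq:J}
\end{equation}

As a check, the phase $\vartheta$ and the displacement ${\bm x}-{\bm q}=-D{\bm e}$ determine the shift term of Eq.~\eqref{eq:second}. They give $\kappa=1-D^{-1}\int^\tau d\tau_1\,mW/Z$, and hence $\cD[D^2(\kappa-1)]=-2mD'W-D(mW)'$. This agrees with Eqs.~(44) and (45) of Ref.~\cite{CLV2}, whose coefficients are $\sigma_\Phi=-m$, $\nu_\Phi=-\dot m-2Hm$ and $L_{\Delta v}=W/(a^2D)$ in our variables.

\subsection{Leading divergences}\label{sec:leading}

Consider $N=2j+2$. By Eq.~\eqref{eq:mean}, the highest moment $\sigma_j^2$ arises only from a vector bilinear with $2j+1$ undifferentiated factors of ${\bm w}$, each taken at linear order. Eq.~\eqref{eq:J} therefore gives its complete coefficient.

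We insert ${\bm w}=-W{\bm e}$ and expand $R=D\sum_j\rho_j({\bm k}\cdot{\bm e})^{2j}$ and $R^2=D^2\sum_jb_j({\bm k}\cdot{\bm e})^{2j}$. Eq.~\eqref{eq:R} gives $\rho_0=1$ and
\begin{equation}
\rho_{j+1}(\tau)=\int^\tau\frac{d\tau_1}{ZD^2}\int^{\tau_1}d\tau_2\,\frac{mW^2D^2}{Z}\rho_j,\qquad
b_j=\sum_{i=0}^j\rho_i\rho_{j-i}.\label{eq:rho}
\end{equation}
The angular average of $\hat{\bm k}(\hat{\bm k}\cdot{\bm e})^{2j+1}$ is $|{\bm e}|^{2j}{\bm e}/(2j+3)$. Substituting Eq.~\eqref{eq:J} into Eq.~\eqref{eq:master}, we find that the density contains
\begin{equation}
\sigma_j^2\,\Delta_j(\tau)\,\bp\cdot\bigl(|{\bm e}|^{2j}{\bm e}\bigr),\qquad
\cD\Delta_j=-\frac{[(1+\nu)h_j]'+ch_j/A}{2j+3},\qquad h_j=\frac{mWD^2b_j}{Z}.\label{eq:Delta}
\end{equation}

We contract this term with $2j+1$ linear fields, using ${\bm e}({\bm p})=-i{\bm p}\,\dL/p^2$. Each pairing of the $N$ momenta occurs $2^jj!$ times. With the momentum delta function removed, the leading UV term of the equal-time correlator is
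\begin{equation}
\langle\delta({\bm p}_1)\cdots\delta({\bm p}_N)\rangle^{\rm 1loop}_c\approx
(-1)^{j+1}2^jj!\,\sigma_j^2\Delta_jD^{2j+1}
\Biggl[\,\sum_{\rm pairings}\ \prod_{(ab)}{\bm p}_a\cdot{\bm p}_b\Biggr]
\sum_{a=1}^N\prod_{b\neq a}\frac{\PL(p_b)}{p_b^2}.\label{eq:main}
\end{equation}
For $j=0$ this reproduces the first term of Eq.~\eqref{eq:P13}, with $Q_{13}=D\Delta_0/(2\pi^2)$. The Galileon couplings do not appear, so all these divergences are fixed by the linear theory.

We next show that the $\Delta_j$ do not vanish. Assume that $\beta W$ is not identically zero and that $1+\nu\neq0$. By Eq.~\eqref{eq:rho}, $\rho_j$ and $b_j$ have the sign of $A^j$, and they are non-zero once $\beta W$ has been non-zero. Thus no $h_j$ vanishes identically. Moreover $|\rho_j|$ is non-decreasing, which gives $|\rho_{j+1}|\leq|\rho_1\rho_j|$ and $|b_{j+1}|\leq2|\rho_1b_j|$.

Suppose that $\Delta_i\equiv\Delta_j\equiv0$ with $i<j$. Then $h_i$ and $h_j$ are non-trivial solutions of the same first-order equation, $[(1+\nu)h]'+ch/A=0$. They vanish nowhere and are proportional, so $b_j/b_i$ is a non-zero constant. This contradicts $\rho_1\to0$ at early times. Hence \textit{the bound~\eqref{eq:bound} is attained for every even $N$, with at most one exception}. If $\beta$ vanishes at some finite time, so does every $h_j$, and there is no exception.

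For the standard tail and even $N\geq4$, Eq.~\eqref{eq:main} grows as $\Lambda^{N-2}$. The coefficients $c_2$ and $c_3$ of Ref.~\cite{HF} are fixed by the power spectrum and grow at most logarithmically, so they cannot cancel it. The required counterterm is $\cJ\propto|{\bm w}|^{N-2}{\bm w}$ at leading order. In particular, the trispectrum needs $\cJ\propto w^2{\bm w}$, which leaves the finite contribution
\begin{equation}
C_T^{\rm ren}(\tau)\bigl[({\bm p}_1\cdot{\bm p}_2)({\bm p}_3\cdot{\bm p}_4)+2~{\rm perms.}\bigr]
\sum_{a=1}^4\prod_{b\neq a}\frac{\PL(p_b)}{p_b^2}.\label{eq:T}
\end{equation}
It scales as $\PL^3/p^2$ and is enhanced on large scales relative to the tree-level trispectrum, which scales as $\PL^3$.

\subsection{Renormalized bispectrum}\label{sec:bispectrum}

Up to one loop, the bispectrum can be arranged as~\cite{BCS}
\begin{equation}
B=\bigl[2\Gamma_2({\bm p}_1,{\bm p}_2)\Gamma_1(p_1)\Gamma_1(p_2)\PL(p_1)\PL(p_2)+2~{\rm perms.}\bigr]+B^{\rm I}_{321}+B_{222},\label{eq:B}
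\end{equation}
where the product is truncated at one-loop order. The last two terms are the diagrams with $r=2$ and $r=3$. They converge for the standard tail, and we omit the finite stochastic terms associated with them. By Eq.~\eqref{eq:bound}, the kernels $\Gamma_1$ and $\Gamma_2$ contain $\sigma_0^2$, $\sigma_{-1}^2$ and lower moments.

The possible shapes in $\Gamma_2$ follow from Eqs.~\eqref{eq:master} and \eqref{eq:mean}. Let ${\bm p}={\bm p}_1+{\bm p}_2$. A second-order long field enters linearly, so by isotropy it appears only through the scalars $\delta^{(2)}$, $\bp\cdot{\bm v}^{(2)}$ and $\partial^2\varphi_I^{(2)}$. Hence no factor $1/p^2$ occurs, and each shape is a symmetric polynomial divided by $p_1^2p_2^2$. The polynomial vanishes at ${\bm p}_1=0$, because no long field is more singular than ${\bm e}$. It also vanishes at ${\bm p}=0$, because the right-hand side of Eq.~\eqref{eq:master} is a divergence.

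Put $z={\bm p}_1\cdot{\bm p}_2$. The coefficient of $\sigma_0^2$ has a numerator of degree four, and the first condition leaves $p_1^2p_2^2$, $z(p_1^2+p_2^2)$ and $z^2$. For $\sigma_{-1}^2$ the degree is six, and it leaves $p_1^2p_2^2(p_1^2+p_2^2)$, $p_1^2p_2^2z$, $z(p_1^4+p_2^4)$, $z^2(p_1^2+p_2^2)$ and $z^3$. The second condition removes one combination from each list. We are left with two and four shapes, respectively, and the renormalized kernels are
\begin{align}
\Gamma_1&=D+\int_{\bm k}\bigl[3D^3F_3({\bm p},{\bm k},-{\bm k})-\Delta_0\bigr]\PL(k)+\frac{C_2^{\rm ren}+C_3^{\rm ren}p^2}{D},\label{eq:G1}\\
\Gamma_2&=D^2F_2+\int_{\bm k}\bigl[6D^4F_4({\bm p}_1,{\bm p}_2,{\bm k},-{\bm k})-\Delta_\alpha\alpha_s-\Delta_\gamma\gamma\bigr]\PL(k)
+C_\alpha^{\rm ren}\alpha_s+C_\gamma^{\rm ren}\gamma\notag\\
&\quad+p^2(E_1+E_2\gamma+E_3\alpha_s)+E_4\frac{({\bm p}\cdot{\bm p}_1)({\bm p}\cdot{\bm p}_2)({\bm p}_1\cdot{\bm p}_2)}{p_1^2p_2^2}.\label{eq:G2}
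\end{align}
Here the integrals run over all ${\bm k}$, with the angles integrated first. They converge in the UV whenever $\int^\infty dk\,\PL$ does. We compute $\Delta_\alpha$ and $\Delta_\gamma$ for the general theory in App.~\ref{app:second}.

The parameters $C_2^{\rm ren}$ and $C_3^{\rm ren}$ are fixed by the power spectrum, as in Ref.~\cite{HF}. The remaining six are fixed by reference values of the bispectrum. Note that $C_\alpha^{\rm ren}$ and $C_\gamma^{\rm ren}$ multiply the tree-level shapes. The values of $\kappa$ and $\lambda$ inferred from data are therefore renormalized quantities, even on large scales.

One may ask whether $c_2\partial^2\Phi$, kept to second order, already cancels $\Delta_\alpha$ and $\Delta_\gamma$. App.~\ref{app:example} gives a family of DHOST models in which it does not. After $c_2$ has renormalized the power spectrum, the divergence left in $\Gamma_2$ is, at lowest order in $\beta$,
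\begin{equation}
\sigma_0^2\,m(1+\nu)^2D^4\left[-\frac{61+63\nu}{189}\,\alpha_s+\frac{2(184+63\nu)}{2079}\,\gamma\right].\label{eq:residual}
\end{equation}
The bracket is non-zero for every $\nu$.

\subsection{Instability and screening mechanism}

The growth of the divergences with $N$ has a physical origin. At large $k$, Eqs.~\eqref{eq:amp} and \eqref{eq:R} are equivalent to the dispersion relation
\begin{equation}
(\omega-{\bm k}\cdot{\bm v})^2+m\,(\omega-{\bm k}\cdot{\bm u})^2=0,
\end{equation}
which has the Kelvin--Helmholtz form. For $m>0$, short waves grow at the rate $\sqrt m\,|{\bm k}\cdot{\bm w}|/Z$ per unit $\tau$. The coefficients $b_j$ are the Taylor coefficients of this amplification.

The usual stability condition $\alpha c_s^2>0$, where $\alpha$ is the kinetic coefficient of the scalar and $c_s$ its sound speed, selects this sign in two standard subclasses. For $\beta_1=0$, Eq.~(3.16) of Ref.~\cite{KMM} gives $m=3\Omega_{\rm m}\alpha_{\rm H}^2/(\alpha c_s^2)$. For the theories that leave gravitational waves unaffected, Eqs.~(17) and (18) of Ref.~\cite{CLV1} give $m=3\Omega_{\rm m}\beta_1^2/(\alpha c_s^2)$. In these theories, cold dust that streams relative to the scalar field is linearly unstable on short scales.

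We expect velocity dispersion and screening to stop this growth in the real Universe and to set the finite parts of the counterterms, but we have not calculated these effects. The renormalization above holds order by order in ${\bm w}$ and does not depend on them.

\section{Conclusion}\label{sec:conclusion}

We have extended the renormalization of the DHOST theory from the one-loop matter power spectrum to all one-loop matter correlators. The counterterms are the sources~\eqref{eq:sources}, expanded in operators that include the relative velocity between matter and the scalar field. Their first new member, $\cJ\propto{\bm w}$, has the same effect on the power spectrum as the $c_2$ term of Hirano and Fujita, but the two descriptions differ at the next order.

The leading divergence of every even correlator is given by Eq.~\eqref{eq:main}, and the renormalized bispectrum by Eqs.~\eqref{eq:B}--\eqref{eq:G2}. The trispectrum acquires the term~\eqref{eq:T}, which has no counterpart in the Horndeski theory. For odd $N\geq5$ we have established renormalizability and the bound~\eqref{eq:bound}, without evaluating the coefficients. Higher loops, biased tracers and redshift-space distortions remain to be treated.

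\appendix

\section{Derivation of the basic equations}\label{app:eqs}

In the Newtonian gauge, $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d{\bm x}^2$, the quasi-static action is given in Eqs.~(8)--(10) of Ref.~\cite{CLV1}. After integrations by parts, its terms can be collected with $Y=\dot\pi-(\bp\pi)^2/(2a^2)$ as
\begin{align}
{\cal L}&=\tfrac12M^2a\,{\cal Q}+{\cal L}_{\rm Gal}-a^3\bar\rho\,\delta\,\Phi,\\
{\cal Q}&=2(1+\alpha_{\rm T})(\bp\Psi)^2-4\bp\Psi\cdot\bp\Phi-4\alpha_{\rm H}\bp\Psi\cdot\bp(\Phi-Y)
+\beta_3[\bp(\Phi-Y)]^2-4\beta_1\bp Y\cdot\bp(\Phi-Y).
\end{align}
Here ${\cal L}_{\rm Gal}$ is a linear combination, with time-dependent coefficients, of $(\Phi,\Psi,\pi){\cal G}_1$, $(\Phi,\Psi,\pi){\cal G}_2$ and $\pi{\cal G}_3$, where
\begin{equation}
{\cal G}_1=\partial^2\pi,\qquad {\cal G}_2=(\partial^2\pi)^2-(\partial_i\partial_j\pi)^2,\qquad {\cal G}_3=6\det(\partial_i\partial_j\pi).
\end{equation}
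The degeneracy condition is $\beta_3=-2\beta_1[2(1+\alpha_{\rm H})+\beta_1(1+\alpha_{\rm T})]$.

A null vector of the quadratic form ${\cal Q}$ satisfies
\begin{align}
&(1+\alpha_{\rm T})\Psi-(1+\alpha_{\rm H})\Phi+\alpha_{\rm H}Y=0,\qquad
2(1+\alpha_{\rm H})\Psi-\beta_3\Phi+(2\beta_1+\beta_3)Y=0,\notag\\
&2\alpha_{\rm H}\Psi-(2\beta_1+\beta_3)\Phi+(4\beta_1+\beta_3)Y=0 .
\end{align}
These equations are solved by $(\Phi,\Psi,Y)=(\beta,(1-\beta)\beta_1,1)$, with $\beta$ given by Eq.~\eqref{eq:beta}. Hence the substitution
\begin{equation}
\Phi=\frac{\varphi_1+\beta'\pi}{a^2}+\beta Y,\qquad \Psi=\frac{\varphi_2}{a^2}+(1-\beta)\beta_1Y
\end{equation}
removes $Y$ from ${\cal Q}$. It is the quasi-static form of the known map to the Horndeski frame, used for subclasses in Refs.~\cite{KMM,CLV1}. The $(\Phi,\Psi)$ block of ${\cal Q}$ has determinant $-4[1+\alpha_{\rm H}+\beta_1(1+\alpha_{\rm T})]^2$, which we take to be non-zero.

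The substitution also generates terms $f(t)Y{\cal G}_n$ with $n=1,2$. Up to total derivatives,
\begin{equation}
f\dot\pi\,{\cal G}_n=-\frac{\dot f}{n+1}\pi{\cal G}_n,\qquad (\bp\pi)^2{\cal G}_n=-\frac{2}{n+2}\pi{\cal G}_{n+1},
\end{equation}
so these terms only change the coefficients in ${\cal L}_{\rm Gal}$. Dividing the action by the constant $a^3\bar\rho$, we obtain
\begin{equation}
\int d\tau\,d^3x\left\{{\cal L}_G-\delta\left[\varphi_1+(\beta\pi)'-\tfrac12\beta(\bp\pi)^2\right]\right\},
\end{equation}
where the variation of ${\cal L}_G$ with respect to $\varphi_I$ is $A_{IJ}\partial^2\varphi_J+\cN_I$.

Varying $\varphi_I$ gives the sources $\delta$, $0$ and $-\beta[\delta'+\bp\cdot(\delta\,{\bm u})]$. With the continuity equation, this is Eq.~\eqref{eq:field}. The square bracket in the action equals $a^2\Phi$. Inserting it into the Euler equation ${\bm v}'+\bp(v^2/2+a^2\Phi)=0$ gives Eq.~\eqref{eq:Euler}.

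\section{Logarithmic divergence at second order}\label{app:second}

In this appendix every average denotes the coefficient of $\sigma_0^2$, kept to second order in the long modes. We omit the brackets on $\cJ$ and $\cP$. Define
\begin{equation}
{\bm a}_1=\dL{\bm e},\qquad {\bm a}_2=\tfrac12\bp|{\bm e}|^2,\qquad {\bm t}=\tfrac1{15}(2{\bm a}_1-{\bm a}_2),
\end{equation}
whose divergences are $X_\alpha$, $X_\alpha-X_\gamma$ and $(X_\alpha+X_\gamma)/15$. At first order, Eq.~\eqref{eq:J} gives $\cP=0$ and $\cJ=J_0{\bm e}$, with $J_0=\nu D^2W/(3Z)$.

\subsection{Tensor bilinears}

Introduce potentials by $\delta_s=\partial^2\chi$ and ${\bm v}_s=\bp\psi$. For two short potentials $U$ and $V$, the bilinear $\partial_iU\partial_jV$ has dimension 2. By the counting of Sec.~\ref{sec:ct}, its $\sigma_0^2$ term starts with two undifferentiated factors of ${\bm w}$ and can be read off from the uniform flow.

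Let $\{U,V\}$ be the coefficient of $({\bm k}\cdot{\bm e})^2$ in ${\rm Re}[(\partial^2U)^*\partial^2V]$ for the wave of Sec.~\ref{sec:uniform}. The angular average gives
\begin{equation}
\langle\partial_iU\partial_jV\rangle=\tfrac1{15}\{U,V\}\left(|{\bm e}|^2\delta_{ij}+2e_ie_j\right).\label{eq:tensor}
\end{equation}
With $R_2=D\rho_1$ and $y_2=(cR_2-\beta R_2')/A$, Eq.~\eqref{eq:amp} yields
\begin{align}
\{\chi,\chi\}&=2DR_2,&\{\psi,\psi\}&=2D'R_2'+(mWD/Z)^2,\notag\\
\{\chi,\pi_s\}&=Dy_2+R_2y,&\{\pi_s,\pi_s\}&=2yy_2+(\nu WD/Z)^2 .
\end{align}
The brackets of $\varphi_{Is}=\ell_I\pi_s+g_I\chi$ follow by linearity. Since
$\partial^2U\partial_iV+\partial^2V\partial_iU=\partial_j(\partial_iU\partial_jV+\partial_jU\partial_iV-\delta_{ij}\bp U\cdot\bp V)$,
we also have
\begin{equation}
\langle\partial^2U\,\bp V+\partial^2V\,\bp U\rangle=2\{U,V\}\,{\bm t}.\label{eq:sym}
\end{equation}

\subsection{Vector bilinears}

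We differentiate $\delta_s{\bm\Pi}_s$ using Eqs.~\eqref{eq:s1} and \eqref{eq:s2}. We then eliminate $\delta_s\partial_i\varphi_{1s}$ by contracting Eq.~\eqref{eq:s3} with $\partial_i\varphi_{Is}$. The result is
\begin{align}
{\cal P}_i'={}&-\partial_j(v_j{\cal P}_i+\beta w_j{\cal J}_i)-{\cal P}_j\partial_iv_j-\beta{\cal J}_j\partial_iw_j\notag\\
&-\bigl\langle v_{si}\,\bp\cdot[(1+\delta){\bm v}_s]-\beta u_{si}\,\bp\cdot(\delta\,{\bm u}_s)
+\partial_i\varphi_{Is}\,\partial_j(K^{jl}_{IJ}\partial_l\varphi_{Js})\bigr\rangle .
\end{align}
The tensor $K^{jl}_{IJ}$ is symmetric in each pair of indices. In the second line, every explicit long field therefore multiplies a tensor bilinear or its derivative, and contributes only at third order. Using Eq.~\eqref{eq:sym} for the rest, we find
\begin{equation}
\cP'=\beta J_0W({\bm a}_1+2{\bm a}_2)-\bigl(\{\psi,\psi\}+A\{\pi_s,\pi_s\}+g\{\chi,\chi\}\bigr){\bm t}.\label{eq:P2}
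\end{equation}

Next, linearizing Eq.~\eqref{eq:pi} in the short modes gives
\begin{equation}
AZ{\bm u}_s=-c\,\bp\chi-\beta{\bm\Pi}_s-\bp\zeta,\qquad
\partial^2\zeta\equiv\beta\,\bp\cdot(\delta_s{\bm w}+\delta\,{\bm w}_s)-\ell_I\cN_{Is}.
\end{equation}
In the uniform flow $\partial^2\zeta=i\beta\Omega\delta_s$, so $\{\chi,\zeta\}=0$. We multiply by $\delta_s$, use Eq.~\eqref{eq:sym}, and drop terms of third order:
\begin{align}
AZ{\cal J}_i={}&-c\{\chi,\chi\}t_i-\beta{\cal P}_i-\beta w_j\langle\delta_s\partial_i\partial_j\chi\rangle
+\beta\,\delta\,\langle(\bp\cdot{\bm w}_s)\partial_i\chi\rangle\notag\\
&-\ell_IB_{IJK}(\delta_{jl}\partial^2\varphi_J-\partial_j\partial_l\varphi_J)\langle\partial_j\partial_l\varphi_{Ks}\,\partial_i\chi\rangle .
\end{align}
The three remaining averages are needed only to first order. The last two follow from Eq.~\eqref{eq:amp},
\begin{equation}
\langle(\bp\cdot{\bm w}_s)\partial_i\chi\rangle=(1-\beta)J_0e_i,\qquad
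\langle\partial_j\partial_l\varphi_{Ks}\,\partial_i\chi\rangle=\tfrac15\ell_KJ_0(\delta_{jl}e_i+\delta_{ij}e_l+\delta_{il}e_j).
\end{equation}
The first-order part of $\langle\delta_s\partial_i\partial_j\chi\rangle$ comes from
$2D^3\dL({\bm p})\int_{\bm k}\PL F_2({\bm k},{\bm p})(\hat k_i\hat k_j+\hat n_i\hat n_j)$, where $\hat{\bm n}$ is the direction of ${\bm k}+{\bm p}$. At large $k$,
\begin{equation}
\alpha_s\simeq1+\frac{{\bm k}\cdot{\bm p}}{2p^2},\qquad
\hat n_i\hat n_j\simeq\hat k_i\hat k_j+\frac{\hat k_ip_j+p_i\hat k_j-2\hat k_i\hat k_j\,\hat{\bm k}\cdot{\bm p}}{k}.
\end{equation}
Averaging the terms of order $k^0$ over angles, we get
\begin{equation}
\langle\delta_s\partial_i\partial_j\chi\rangle=\frac{D^2}{3}\delta_{ij}
+2D^3\left[\frac{\kappa}{5}(3\delta_{ij}\dL+\partial_ie_j)-\frac{8\lambda}{105}(2\delta_{ij}\dL-\partial_ie_j)\right].
\end{equation}
With $f_I=\ell_Iy+g_ID$, the second-order part of $\cJ$ is therefore
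\begin{align}
AZ\cJ^{(2)}={}&-\tfrac13\beta D^2{\bm w}^{(2)}-\beta\cP+\beta(1-\beta)DJ_0\,{\bm a}_1+\tfrac25\beta WD^3\kappa\,(3{\bm a}_1+{\bm a}_2)\notag\\
&-\left(2cDR_2+\tfrac{16}{7}\beta WD^3\lambda+6J_0B_{IJK}\ell_If_J\ell_K\right){\bm t},\label{eq:J2}
\end{align}
where ${\bm w}^{(2)}$ is the second-order SPT solution.

\subsection{Equation for $\Delta_\alpha$ and $\Delta_\gamma$}

The loop also corrects the linear long fields. By Eqs.~\eqref{eq:cont} and \eqref{eq:pi}, the amplitudes $D,D',y,f_I$ of $\delta,{\bm v},{\bm u},\varphi_I$ are shifted by $\sigma_0^2$ times
\begin{equation}
\Delta_0,\qquad \hat v=\Delta_0'+\beta J_0,\qquad \hat y=\frac{c\Delta_0-\beta\Delta_0'-\beta J_0}{A},\qquad \hat f_I=\ell_I\hat y+g_I\Delta_0 .
\end{equation}
Adding these shifts to the bilinears, we conclude that $\cD(\Delta_\alpha X_\alpha+\Delta_\gamma X_\gamma)$ equals the right-hand side of Eq.~\eqref{eq:master} with
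\begin{align}
\bp\cdot(\delta\,{\bm v})&\to\bp\cdot(\cP+\beta\cJ^{(2)})-(\Delta_0D'+D\hat v)X_\alpha,\notag\\
\bp\cdot(\delta\,{\bm u})&\to\bp\cdot\cJ^{(2)}-(\Delta_0y+D\hat y)X_\alpha,\notag\\
\tfrac12\partial^2(v^2-\beta u^2)&\to\left[\tfrac13\{\psi,\psi\}-\tfrac13\beta\{\pi_s,\pi_s\}+2D'\hat v-2\beta y\hat y\right](X_\alpha-X_\gamma),\notag\\
\cN_I&\to B_{IJK}\left[\tfrac1{15}\{\varphi_{Js},\varphi_{Ks}\}(3X_\gamma-2X_\alpha)+f_J\hat f_KX_\gamma\right].\label{eq:subs}
\end{align}
The coefficients of $X_\alpha$ and $X_\gamma$ give two ordinary differential equations, whose retarded solutions are $\Delta_\alpha$ and $\Delta_\gamma$.

\section{An explicit example}\label{app:example}

Take $c=B_{IJK}=\tilde B_I=0$, with constant $\beta$ and $A$. This is realized by the theories with $\xi=\upsilon=0$ in Sec.~V of Ref.~\cite{CLV1}, when $\beta_1$ and $\Omega_{\rm m}$ are constant. We work to lowest order in $\beta$ at fixed $\nu$, so that the zeroth-order evolution is that of the Einstein--de Sitter universe. Then $\kappa=\lambda=1$ and
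\begin{equation}
g=\frac{D''}{D}=\frac{3D'^2}{2D^2},\qquad \cD D^n=(n-1)\left(n+\tfrac32\right)D^{n-2}D'^2,\qquad y=-\nu D',\qquad W=(1+\nu)D' .
\end{equation}
With $\bar m=m(1+\nu)^2$, Eqs.~\eqref{eq:rho} and \eqref{eq:Delta} give
\begin{equation}
\rho_1=\frac{\bar m}{9}D^2,\qquad \Delta_0=-\frac{7\bar m}{54}D^3,\qquad \Delta_1=-\frac{11\bar m^2}{1170}D^5 .
\end{equation}

Eq.~\eqref{eq:pi} gives $\bp\cdot{\bm w}^{(2)}=-(1+\nu)DD'[(1+\nu)X_\alpha-\tfrac47X_\gamma]$. Eqs.~\eqref{eq:P2} and \eqref{eq:J2} then become
\begin{equation}
\bp\cdot\cP'=\bar mD^2D'^2\left(\tfrac{13}{15}X_\alpha-\tfrac45X_\gamma\right),\qquad
\bp\cdot\cJ^{(2)}=\nu(1+\nu)D^3D'\left[\left(\tfrac{187}{105}+\tfrac23\nu\right)X_\alpha-\tfrac{26}{35}X_\gamma\right].
\end{equation}
In units of $\bar mD^2D'^2$, the bilinears and the shifts in Eq.~\eqref{eq:subs} contribute to Eq.~\eqref{eq:master} the respective sources
\begin{equation}
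-\left(\tfrac{1091}{126}+\tfrac{10}{3}\nu\right)X_\alpha+\left(\tfrac{247}{63}+\tfrac13\nu\right)X_\gamma,\qquad
-\left(\tfrac{17}{18}+\tfrac{13}{6}\nu\right)X_\alpha+\left(\tfrac19+\tfrac23\nu\right)X_\gamma .
\end{equation}
Since $\cD D^4=\tfrac{33}{2}D^2D'^2$, we obtain
\begin{equation}
\Delta_\alpha=-\left(\frac{110}{189}+\frac{\nu}{3}\right)\bar mD^4,\qquad
\Delta_\gamma=\left(\frac{508}{2079}+\frac{2\nu}{33}\right)\bar mD^4 .\label{eq:example}
\end{equation}

At this order in $\beta$, the term $c_2\partial^2\Phi$ acts as a shift $g\to g-\sigma_0^2\hat g$. Renormalizing the power spectrum at all times requires $\hat gD=\cD\Delta_0$, that is, $\hat g=-\tfrac76\bar mD'^2$. The same shift changes $\Gamma_2$ by $-\sigma_0^2(\hat\Delta_\alpha\alpha_s+\hat\Delta_\gamma\gamma)$, where Eq.~\eqref{eq:master} gives
\begin{equation}
\cD\hat\Delta_\alpha=\hat gD^2+(D\Delta_0)''+2D'\Delta_0',\qquad
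\cD\hat\Delta_\gamma=-\tfrac27\hat gD^2-2D'\Delta_0' .
\end{equation}
The solutions are $\hat\Delta_\alpha=-\tfrac{7}{27}\bar mD^4$ and $\hat\Delta_\gamma=\tfrac{20}{297}\bar mD^4$. Subtracting them from Eq.~\eqref{eq:example} leaves Eq.~\eqref{eq:residual}.

\end{document}
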